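# Exact Theory of Modulated Tubules and Helical Ribbons of Chiral Lipid Membranes

Claude

*Autonomous unpublished manuscript*

## Abstract

We minimize the free energy of Selinger, MacKintosh, and Schnur for chiral lipid tubules without a variational ansatz. On a rigid cylinder, in an explicit range of parameters, we find the exact phase boundary and prove that helical stripes and ribbons are optimal among all tilt textures, wall networks, and edge shapes. If the membrane can ripple, the ripples cancel the harmonic pinning of the tilt. For an isotropic membrane with many stripes, we solve this problem at arbitrary amplitude among all helically symmetric surfaces. At weak coupling, the critical wall energy then grows as the 3/2 power of the chiral coupling, rather than as its square. The density of walls vanishes continuously at the transition, which was previously predicted to be first order.

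## I. Introduction

Bilayers of chiral lipids roll up into tubules and helical ribbons, often with helical markings [1]. Tubules with uniform tilt, with modulated tilt, and with helical ripples have all been imaged [2]. A basic task for theory is to decide which of these states has the lowest free energy.

Helfrich and Prost traced the curvature of a tubule to the chiral packing of tilted molecules [3], and Chung *et al.* added elastic anisotropy [4]. Selinger and Schnur then showed that chirality can also produce stripes in the tilt direction [5]. Such stripes were known in flat chiral films [6], where they can appear continuously and can compete with hexagonal lattices of walls [7].

Selinger, MacKintosh, and Schnur (SMS) combined these ingredients [8] and predicted a first-order transition from uniform to striped tubules. They assumed parallel walls, a linear tilt profile, and a small tilt amplitude. They computed the accompanying ripples afterward, without including the ripple energy in the phase boundary.

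Later work approached the problem through the Euler-Lagrange equations. Komura and Ou-Yang found helical ribbon solutions [9]. For an isotropic membrane without sharp walls, Tu and Seifert showed that a modulated perfect cylinder violates normal force balance, and that small ripples lower its energy [10]. Smooth helical walls have also been seen in simulations [11]. To our knowledge, none of these studies proves that a modulated state is a minimum, or locates the transition with the shape relaxed.

Here we obtain lower bounds on the free energy, together with states that reach them. The bounds use calibrations, that is, total derivatives chosen to complete a square. We borrow this method from the calculus of variations [12].

Section II defines the model, and Sec. III treats uniform tubules. Sections IV and V determine the optimal tubules and ribbons on a rigid cylinder. Section VI frees the shape and contains the main result. Section VII compares the predictions and states their limits.

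## II. Free Energy

Let $K$ be the curvature tensor, with $\operatorname{tr}K=1/r$ on a cylinder. Let $\mathbf m$ be the unit tilt direction, and $\mathbf m_\perp$ its rotation by $90^\circ$. With $T=-\mathbf m\cdot K\mathbf m_\perp$, the SMS free energy is

$$
\begin{aligned}
F=\int dA\Big\{&\tfrac12\kappa(\operatorname{tr}K)^2+\tfrac12\kappa'|K\mathbf m|^2-\lambda_{\rm HP}T-\lambda_{\rm LS}\nabla\times\mathbf m+\gamma\operatorname{tr}K\,\nabla\cdot\mathbf m\\
&+\tfrac12c\big[(\nabla\times\mathbf m)^2+(\nabla\cdot\mathbf m)^2\big]\Big\}+\epsilon_WL_W+\epsilon_EL_E .
\end{aligned}\tag{2.1}
$$

Here $L_W$ and $L_E$ are the lengths of domain walls and free edges. We take $\kappa$, $\kappa+\kappa'$, $c$, $\lambda_{\rm HP}$, $\lambda_{\rm LS}$, and both line energies to be positive, and we minimize $F/A$.

The surface is $C^1$ and piecewise $C^2$, so it has no creases. Configurations are periodic along the axis, with any period. Walls and edges consist of finitely many smooth arcs per period, and walls may branch, cross, or end. Away from the walls, $\mathbf m$ has a square-integrable gradient.

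On a cylinder of radius $r$, let $\phi$ be the angle of $\mathbf m$ from the equator. The first three terms of Eq. (2.1) become

$$
\frac{\kappa+\kappa'\cos^2\phi}{2r^2}-\frac{\lambda_{\rm HP}}{r}\sin\phi\cos\phi=f_0(r)+V\sin^2(\phi-\phi_0),\tag{2.2}
$$

where $V=[(\kappa'/2r^2)^2+(\lambda_{\rm HP}/r)^2]^{1/2}$ pins the tilt at $\phi_0$. We define

$$
\Lambda e^{i\delta}=\lambda_{\rm LS}+\frac{i\gamma}{r},\qquad \Sigma=\sqrt{2cV},\qquad \xi=\frac c\Sigma,\qquad \mu=\frac\Lambda\Sigma .\tag{2.3}
$$

Thus $\Sigma$ is a line energy, $\xi$ is a healing length, and $\mu$ is the dimensionless coupling that favors stripes. The SMS parameter $\nu$ equals $V/6$. Their transition occurs at

$$
\epsilon_W=\epsilon_{\rm SMS}=\tfrac{\sqrt3}{2}\mu^2\Sigma ,\tag{2.4}
$$

where stripes appear with tilt jump $\sqrt3\,\mu$ and finite width $2\sqrt3\,\xi$.

SMS treat the number of stripes as continuous. We make this precise through the *many-stripe limit*: $c/\kappa\to0$ at fixed $\kappa$, $\kappa'$, $\lambda_{\rm HP}$, $\mu$, $\delta$, and $\epsilon_W/\Sigma$. In this limit $\xi/r\sim(c/\kappa)^{1/2}\to0$.

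## III. Tubules with Uniform Tilt

Set $\alpha=(\kappa+\kappa')^{1/2}$ and $\beta=\kappa^{1/2}$. Let $K_\parallel=\mathbf m\cdot K\mathbf m$ and $K_\perp=\mathbf m_\perp\cdot K\mathbf m_\perp$. On any surface, the first three terms of Eq. (2.1) equal

$$
-f_*+\tfrac12(\alpha K_\parallel-\beta K_\perp)^2+\tfrac12(\alpha+\beta)^2\Big[T-\frac{\lambda_{\rm HP}}{(\alpha+\beta)^2}\Big]^2+\beta(\alpha+\beta)\det K,\tag{3.1}
$$

where $f_*=\lambda_{\rm HP}^2/[2(\alpha+\beta)^2]$. This follows by expanding the squares, with $\det K=K_\parallel K_\perp-T^2$.

One period of a tubule is a torus, so the last term integrates to zero by the Gauss-Bonnet theorem. Both squares vanish on the cylinder of Ref. [4],

$$
\tan^2\phi_0=\frac\alpha\beta,\qquad r_0=\frac{(\alpha\beta)^{1/2}(\alpha+\beta)}{\lambda_{\rm HP}} .\tag{3.2}
$$

The uniform tubule therefore has $F/A=-f_*$.

By Stokes' theorem, the $\lambda_{\rm LS}$ term contributes at least $-2\lambda_{\rm LS}L_W$. Hence, if $\gamma=0$ and $\epsilon_W\ge2\lambda_{\rm LS}$, the uniform tubule is a global minimum over all tubule shapes and all textures.

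## IV. Tubules with Tilt Modulation

In this section the membrane lies on a fixed cylinder, and $\kappa'$ and $\gamma$ are arbitrary. We take the $x$ axis at the angle $\omega=\phi_0-\delta$ from the equator and write $\theta=\phi-\phi_0$. In units with $\xi=\Sigma=1$, so that $V=1/2$, the free energy density is

$$
f_0+\tfrac12|\nabla\theta|^2+\tfrac12\sin^2\theta-\mu\nabla\cdot\mathbf v(\theta),\qquad \mathbf v=(\sin\theta,-\cos\theta).\tag{4.1}
$$

For $0\le k<\mu$, define $s$, $a\in(0,\pi/2)$, and $R$ by

$$
s(\theta)=(\sin^2\theta+k^2)^{1/2},\qquad \mu\cos a=s(a),\qquad R(k)=\mu\sin a-\int_0^as\,d\theta .\tag{4.2}
$$

This $a$ maximizes the last expression. Hence $R$ decreases strictly from $\rho-1$ to $0$, where $\rho=(1+\mu^2)^{1/2}$. Let

$$
\epsilon_{\rm rig}=2\Sigma\big[(1+\mu^2)^{1/2}-1\big].\tag{4.3}
$$

If $\epsilon_W<\epsilon_{\rm rig}$, fix $k$ by $\epsilon_W=2\Sigma R(k)$. Otherwise set $k=0$.

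**Result 1.** *Suppose that $\mu\le2/3$ and $\epsilon_W\ge2\mu^4\Sigma$. Then every texture, with any network of walls, satisfies*

$$
F/A\ge f_0-Vk^2.\tag{4.4}
$$

*For $k=0$, the uniform state attains this bound. For $k>0$, consider stripes in which $\theta$ rises from $-a$ to $a$ according to*

$$
\xi\frac{d\theta}{dx}=s(\theta),\qquad L=2\xi\int_0^a\frac{d\theta}{s},\tag{4.5}
$$

*with a wall after each width $L$. They attain the bound if $n=2\pi r|\cos\omega|/L$ is an integer. For any other $n>1$, stretched stripes come within $V\mu^2/4n^2$ of it.*

The hypotheses allow tilt jumps up to $67^\circ$. For small $\mu$, they cover the modulated region down to $\epsilon_W\approx2\mu^2\epsilon_{\rm rig}$. They also imply $R\ge\mu^4$; for $k=0$ this holds because $(\rho+1)\mu^2<1$.

### A. Lower bound

Suppose that we can find a continuous, piecewise smooth, $2\pi$-periodic vector function $\boldsymbol\Psi(\theta)$ such that

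$$
|\boldsymbol\Psi|\le R,\qquad |\mathbf w|\le s,\qquad\text{where }\mathbf w\equiv\mu\mathbf v'-\boldsymbol\Psi' .\tag{4.6}
$$

Completing the square in Eq. (4.1) and integrating $\nabla\cdot\boldsymbol\Psi(\theta)$ by parts gives

$$
F-(f_0-\tfrac12k^2)A=\tfrac12\int dA\,\big[|\nabla\theta-\mathbf w|^2+s^2-|\mathbf w|^2\big]+\int_{\rm walls}d\ell\,\big[\epsilon_W+(\boldsymbol\Psi_+-\boldsymbol\Psi_-)\cdot\mathbf N\big].\tag{4.7}
$$

Here $\mathbf N$ is the wall normal pointing to the $+$ side. Both integrands are nonnegative because $\epsilon_W\ge2R$. The bound thus reduces to constructing the closed curve $\boldsymbol\Psi=(X,Y)$.

Define $b$ by $s(b)=\mu$. Equation (4.2) gives

$$
\sin b=\rho\sin a\le\mu,\qquad \cos a\ge1/\rho,\qquad \mu^2\cos^2\theta-s^2=\rho^2(\cos^2\theta-\cos^2a).
$$

On $0\le\theta\le b$, we choose

$$
X=\mu\sin\theta-\int_0^\theta s\,d\theta',\qquad Y=\mu(\cos a-\cos\theta).\tag{4.8}
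$$

Then $\mathbf w=(s,0)$, $\boldsymbol\Psi(a)=(R,0)$, and

$$
\frac12\frac{d|\boldsymbol\Psi|^2}{d\theta}=(\cos\theta-\cos a)\left[\rho^2X\,\frac{\cos\theta+\cos a}{\mu\cos\theta+s}-\mu^2\sin\theta\right].\tag{4.9}
$$

We now show that the bracket is positive on $(0,b)$, so that $|\boldsymbol\Psi|$ peaks at $\theta=a$.

For $\theta\le a$, we have $s\le\mu\cos a$. Also $X$ is concave in $\sin\theta$, so $X\ge R\sin\theta/\sin a$. The bracket is therefore at least $[\rho^2R/(\mu\sin a)-\mu^2]\sin\theta$. This is positive because $R\ge\mu^4$ and $\sin a<\mu$.

For $a\le\theta<b$, we have

$$
R-X=\int_a^\theta\Big(\frac{s}{\cos\theta'}-\mu\Big)d\sin\theta'\le\mu\Big(\frac1{\cos b}-1\Big)(\rho-1)\sin a\le\mu^4\Big(1-\frac1\rho\Big).
$$

The last step uses $(1-\mu^2)^{-1/2}-1\le\mu^2$, valid for $\mu\le2/3$. Thus $X\ge R/\rho$. Since $s\le\mu$, the fraction in Eq. (4.9) is at least $(\cos a)/\mu\ge1/(\rho\mu)$. The bracket is then at least $R/\mu-\mu^2\sin\theta>0$.

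On $b\le\theta\le\pi/2$, we hold $X$ constant and set $Y'=-t(s-\mu)$, choosing the constant $t$ so that $Y(\pi/2)=0$. We have $0<t<1$, because

$$
Y(b)=\frac{\mu^3\sin^2a}{\cos a+\cos b}\le\frac{\mu^5}{2\sqrt{1-\mu^2}}<0.09,
$$

$$
\int_b^{\pi/2}(s-\mu)\,d\theta\ge\int_0^{\pi/2}\max(\sin\theta-\tfrac23,0)\,d\theta>0.18 .
$$

On this interval $|\boldsymbol\Psi|$ decreases, and $|\mathbf w|\le\mu+t(s-\mu)<s$ for $\theta>b$.

Finally, we extend the curve by taking $X$ odd, $Y$ even, and $\boldsymbol\Psi(\theta+\pi)=-\boldsymbol\Psi(\theta)$. These are symmetries of $\mathbf v$, and the extension is continuous because $X(0)=Y(\pi/2)=0$. This establishes Eq. (4.6), and hence Eq. (4.4).

### B. Ground states

The stripes (4.5) make both integrands in Eq. (4.7) vanish. Conversely, for $k>0$, equality requires $\theta\in[-b,b]$ modulo $\pi$, with $\nabla\theta=\mathbf w$. It also requires every wall to be normal to $x$, with $\boldsymbol\Psi$ jumping from $(R,0)$ to $(-R,0)$. Any state that attains the bound therefore consists of parallel stripes, each with the profile $\theta(x)$ or $\pi-\theta(x)$. Helical order is thus a consequence of the minimization.

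If $n$ is not an integer, we rescale $x$ to fit the nearest integer $n'$. Only the first square in Eq. (4.7) is then nonzero. It contributes at most $\frac12(n'/n-1)^2\mu^2\le\mu^2/8n^2$ per unit area, which completes the proof of Result 1.

Differentiating Eq. (4.2) gives $d\epsilon_W/d(Vk^2)=-L$. As $k\to0$, we have $L\simeq2\xi\ln(1/k)$, and hence

$$
L\simeq\xi\ln\frac{\Sigma}{\epsilon_{\rm rig}-\epsilon_W}.\tag{4.10}
$$

In the many-stripe limit, the wall density $1/L=\partial(F/A)/\partial\epsilon_W$ therefore vanishes continuously, as in the unwinding of a cholesteric [13]. A linear profile misses this behavior because it cannot heal between distant walls.

Now let $r$ adjust while the cross section stays circular, and suppose that $d\epsilon_{\rm rig}/dr\ne0$ at $r_0$. At $\epsilon_W=\epsilon_{\rm rig}(r_0)$, a shift $\Delta r$ of the right sign gains an energy of order $|\Delta r|/\ln(r_0/|\Delta r|)$. It costs only $O(\Delta r^2)$, so a first-order jump preempts the continuous transition. This is the strain mechanism of Bak and Timonen [14]. Section VI shows that ripples remove it in an isotropic membrane.

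## V. Helical Ribbons

The same curve $\boldsymbol\Psi$ applies to a membrane covering any part of the cylinder. An edge with outward normal $\mathbf N$ adds the term $\int d\ell\,(\epsilon_E-\boldsymbol\Psi\cdot\mathbf N)$ to Eq. (4.7), and this term is nonnegative if $\epsilon_E\ge R$. Hence the bound (4.4) holds for arbitrary outlines, holes, and internal walls, once $\epsilon_W$ is replaced by $\min(\epsilon_W,2\epsilon_E)$ in the hypotheses and in the definition of $k$.

Suppose that $2\epsilon_E<\min(\epsilon_W,\epsilon_{\rm rig})$. Equality then forbids internal walls and forces each edge to be normal to $x$. A helical ribbon with the profile and width (4.5) attains the bound whenever it fits, that is, whenever $L<2\pi r|\cos\omega|$. No integer condition is needed, so this ribbon is an exact ground state at finite $c/\kappa$.

The function $R$ is a maximum of functions convex in $k^2$, so it is itself convex in $k^2$. The width $L$ therefore grows with $\epsilon_E$ until the edges meet. If $2\epsilon_E>\min(\epsilon_W,\epsilon_{\rm rig})$, every edge adds a strictly positive term, and only closed tubules can attain the bound.

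## VI. Ripples

We now allow the shape to respond to the tilt. Unless stated otherwise, the quantities in Eq. (2.3) are evaluated at $r_0$.

For trial states we use a local radius $r+h(x)$, where $x$ runs at any angle $\omega$ from the equator. We take $h''=-w(x)$, with $w=O(1/r)$ of zero mean and of period $L=O(\xi)$. The ripple then adds $w$ to $K_{xx}$. All other geometric corrections to $F/A$ are of relative order at most $L/r$, as is the cost of stretching $L$ to fit around the tubule. They vanish in the many-stripe limit.

### A. Cancellation of the pinning

Let $\phi=\phi_0+\theta(x)$ and $\chi=\phi_0-\omega$, with $r=r_0$. To first order in $\theta$ and $w$, the two quantities squared in Eq. (3.1) are

$$
-(\alpha+\beta)\frac{\theta}{r}\sin2\phi_0+w(\alpha\cos^2\chi-\beta\sin^2\chi),\qquad \frac\theta r\cos2\phi_0+w\sin\chi\cos\chi .
$$

A ripple $w\propto\theta$ cancels both of them if

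$$
(\alpha+\beta)\sin2\phi_0\sin\chi\cos\chi+\cos2\phi_0\,(\alpha\cos^2\chi-\beta\sin^2\chi)=0.\tag{6.1}
$$

This quadratic form in $(\cos\chi,\sin\chi)$ has a negative determinant, so it vanishes along two distinct directions. Along these directions, the pinning energy is only $O(V\theta^4)$. For at least one of them, suitably oriented, $\eta=\cos(\chi-\delta)$ exceeds a positive constant that depends only on $\kappa'/\kappa$.

In that direction, take a sawtooth running from $-a$ to $a$ with $L=\xi/a$. Per unit length of wall:

- The pinning and Frank terms cost $O(\Sigma a^3)$.
- The terms linear in $\nabla\mathbf m$ give $-2\eta\Lambda\sin a$, plus $O(\Lambda a^3)$ from $\gamma w\nabla\cdot\mathbf m$.

For $\mu\le1$ and $a\le1$, the total is at most $\epsilon_W-2\eta\mu\Sigma a+C\Sigma a^3$, where $C\ge1$ depends only on $\kappa'/\kappa$. Choosing $a^2=\eta\mu/C$ gives the following.

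**Result 2.** *For any $\kappa'$ and $\gamma$ with $\mu\le1$, in the many-stripe limit, a rippled tubule has lower free energy than the uniform tubule whenever $\epsilon_W<C'\mu^{3/2}\Sigma$. The constant $C'>0$ depends only on $\kappa'/\kappa$.*

Equation (2.4) thus underestimates the threshold by a factor that diverges as $\mu\to0$. This is the regime of small tilt jumps for which that equation was derived.

### B. Helically symmetric tubules

We now set $\kappa'=\gamma=0$ and solve the problem at arbitrary amplitude. In this case $r_0=2\kappa/\lambda_{\rm HP}$, $V=4f_*$, and $\Sigma=\lambda_{\rm HP}(c/\kappa)^{1/2}$.

We admit every tubule whose shape and tilt are invariant under a screw motion, including the limiting cases of rotation and translation. The surface need not be close to a cylinder. Its metric is $dx^2+U(x)^2dy^2$, where $y$ runs along the orbits and $U>0$ is periodic. Let $g=U'/U$, and let $\psi$ be the angle of $\mathbf m$ from the $x$ direction. In the orthonormal frame, define

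$$
D=r_0(K_{11}-K_{22}),\qquad Z=-2r_0K_{12}.
$$

The Gauss and Codazzi equations give

$$
\det K=-g'-g^2,\qquad Z'=-2gZ.\tag{6.2}
$$

Both $g$ and $Z$ are continuous across an uncreased wall. Using Eq. (3.1), we obtain the exact expression

$$
\frac FA+f_*=\Big\langle\frac V4\big[(D-\sin2\psi)^2+(Z-\cos2\psi)^2\big]+\frac c2(\psi'^2+g^2)-\lambda_{\rm LS}\frac{(U\sin\psi)'}U\Big\rangle+\epsilon_W\frac{L_W}A ,\tag{6.3}
$$

where the brackets denote an area average.

The ripple can make $D$ follow the tilt, whereas Eq. (6.2) ties $Z$ to the slowly varying metric. We therefore replace Eq. (4.2) by

$$
s(\psi,Z)=\big[\tfrac14(\cos2\psi-Z)^2+k^2\big]^{1/2},\qquad \tilde R(k)=\max_{0\le a\le\pi/2,\;Z}\Big[\mu\sin a-\int_0^as\,d\psi\Big].\tag{6.4}
$$

The function $\tilde R$ decreases strictly to zero as $k$ goes from $0$ to $\mu$. Let $\epsilon_{\rm flex}=2\Sigma\tilde R(0)$. If $\epsilon_W<\epsilon_{\rm flex}$, fix $k$ by $\epsilon_W=2\Sigma\tilde R(k)$. Otherwise set $k=0$.

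**Result 3.** *For $\kappa'=\gamma=0$ and all $\mu$ and $\epsilon_W$, every helically symmetric tubule satisfies*

$$
\frac FA\ge-f_*-Vk^2-(\pi+\mu)(1+2\mu)V\sqrt{c/\kappa}.\tag{6.5}
$$

*In the many-stripe limit, there are such tubules with $F/A=-f_*-Vk^2+O(V\sqrt{c/\kappa})$. The limiting minimum free energy is therefore exactly $-f_*-Vk^2$.*

We first construct these tubules. For $k=0$, the uniform tubule suffices. For $k>0$, let $(a,Z)$ maximize Eq. (6.4).

The derivative of the bracket with respect to $a$ is negative at $\pi/2$, so $0<a<\pi/2$. Stationarity in $Z$ requires $\int_0^a(\cos2\psi-Z)s^{-1}d\psi=0$. This integral decreases with $Z$ and is positive at $Z=0$, so $Z>0$. We choose

$$
\omega=45^\circ,\qquad r=\frac{r_0}Z,\qquad \xi\psi'=s(\psi,Z),\qquad h''=-\frac{\sin2\psi}{r_0},\tag{6.6}
$$

with $\psi$ running from $-a$ to $a$ in each stripe. By symmetry $\sin2\psi$ has zero mean, so $h$ can be taken periodic with continuous slope.

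Up to the corrections described above, the first square in Eq. (6.3) vanishes, and the constant $Z$ agrees with $-2r_0K_{12}$. One stripe then contributes

$$
2\Sigma\int_0^as\,d\psi-2\Sigma\mu\sin a+\epsilon_W-Vk^2L=-Vk^2L,
$$

as required.

### C. Lower bound

The proof of Eq. (6.5) has three steps.

*First, centered intervals are the cheapest.* We claim that, for $0\le a\le\pi/2$,

$$
J(b,Z)\equiv\int_{b-a}^{b+a}s(\psi,Z)\,d\psi\ \ge\ \min_{Z_1}J(0,Z_1).\tag{6.7}
$$

By continuity, we may assume $k>0$ and $0<a<\pi/2$. Write $s=G(\cos2\psi-Z)$, with $G$ even and strictly convex. At a minimum of $J$, the condition $\partial_bJ=0$ gives either $\sin2b=0$ or $Z=\cos2a\cos2b$.

The first case is equivalent to $b=0$, because $J(b+\pi/2,-Z)=J(b,Z)$.

In the second case, pair the points $\psi=b\pm u$. Their arguments of $G$ add to $2\cos2b\,(\cos2u-\cos2a)$. Since $G'$ is odd and increasing, $\partial_ZJ=0$ then requires $\cos2b=0$. Hence $Z=0$ and $J=2\int_0^aG(\sin2u)\,du$.

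If $a\le\pi/4$, this value is at least $J(0,1)$, because $\sin2u\ge1-\cos2u$. If $a>\pi/4$, then $\partial_b^2J=2\,dG(\sin2a)/da<0$, so the point is not a minimum. This proves Eq. (6.7).

*Second, we calibrate the tilt.* Define

$$
\Phi(\psi,Z)=\min_{\psi_1}\Big[\mu\sin\psi_1+\Big|\int_{\psi_1}^\psi s\,d\psi_2\Big|\Big],\qquad \Psi=\mu\sin\psi-\Phi .
$$

These functions are $2\pi$-periodic in $\psi$. Because $s$ has period $\pi$, the minimum can be taken over $|\psi_1-\psi|\le\pi$. Also $|\partial_Zs|\le\frac12$. It follows that

$$
|\Phi|\le\mu,\qquad |d\Phi|\le s|d\psi|+\frac\pi2|dZ|,\qquad 0\le\Psi\le2\tilde R .\tag{6.8}
$$

The last inequality uses Eq. (6.7) and $|\sin\psi-\sin\psi_1|\le2\sin a$, where $2a=|\psi-\psi_1|$.

In Eq. (6.3), we drop the first square and the $g^2$ term. We also replace $Z$ by the nearest point of $[-1,1]$. This cannot increase the second square, and it ensures $|Z'|\le2|g|$. Since $\frac12c\psi'^2+Vs^2\ge\Sigma s|\psi'|$, the remaining density plus $Vk^2$ is at least

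$$
\Sigma\Big[\frac{d\Phi}{dx}-\pi|g|-\mu\frac{(U\sin\psi)'}U\Big]\ \ge\ -\Sigma\frac{(U\Psi)'}U-\Sigma(\pi+\mu)|g| .
$$

The total derivative contributes at least $-2\Sigma\tilde R\ge-\epsilon_W$ per unit length of wall. Therefore

$$
F/A+f_*+Vk^2\ge-\Sigma(\pi+\mu)\langle|g|\rangle .\tag{6.9}
$$

*Third, the metric varies slowly.* We need only consider states with $F/A\le-f_*$. The Frank and $\lambda_{\rm LS}$ terms together are at least $-\lambda_{\rm LS}^2/2c=-\mu^2V$. The two squares in Eq. (6.3) therefore sum to at most $4\mu^2$ on average. By the triangle inequality,

$$
M\equiv\langle D^2+Z^2\rangle^{1/2}\le1+2\mu .
$$

For $g_0>0$, let $H=\operatorname{sgn}(g)\max(|g|-g_0,0)$. By Eq. (6.2), $(UH)'$ equals $-U(g_0|g|+\det K)$ where $|g|>g_0$, and it vanishes elsewhere. We integrate over a period and use $-\det K\le(D^2+Z^2)/4r_0^2$, obtaining

$$
\langle|g|\rangle\le g_0+\frac{M^2}{4r_0^2g_0}.
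$$

Optimizing over $g_0$ gives $\langle|g|\rangle\le M/r_0$. Since $\Sigma/r_0=V\sqrt{c/\kappa}$, Eq. (6.9) now yields Eq. (6.5).

### D. The transition

At $k=0$, the optimal $Z$ in Eq. (6.4) is the median of $\cos2\psi$ on $[0,a]$, namely $Z=\cos a$. The bracket becomes $\sin a\,[\mu-\frac12(1-\cos a)]$. Its unique maximum satisfies $2\cos^2a+(2\mu-1)\cos a=1$. The phase boundary is therefore

$$
\boxed{\ \epsilon_{\rm flex}=\Sigma\,\frac{\sin^3a}{\cos a},\qquad \cos a=\frac{1-2\mu+\sqrt{(1-2\mu)^2+8}}4\ }\tag{6.10}
$$

For small $\mu$, this reduces to $\epsilon_{\rm flex}\simeq(4\mu/3)^{3/2}\Sigma$. The exponent in Result 2 is thus sharp in this class of states.

As $k\to0$, the maximizers of Eq. (6.4) approach $(a,\cos a)$. In this limit $s$ develops simple zeros at $\psi=\pm a/2$, so

$$
L=2\xi\int_0^a\frac{d\psi}{s}\simeq\frac{4\xi}{\sin a}\ln\frac1k .
$$

Integrating $d\epsilon_W/d(Vk^2)=-L$, we find

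$$
L\simeq\frac{2\xi}{\sin a}\ln\frac\Sigma{\epsilon_{\rm flex}-\epsilon_W},\qquad \frac FA+f_*\simeq-\frac{\epsilon_{\rm flex}-\epsilon_W}{L}.\tag{6.11}
$$

The free energy has no kink, and the wall density vanishes continuously. This holds with the radius fully relaxed.

Near the transition, each stripe of the solution (6.6) consists of two wide plateaus, at $\phi=45^\circ\pm a/2$, joined by a smooth kink. On both plateaus the two squares in Eq. (6.3) vanish. The mean radius tends to $r_0/\cos a$ rather than to $r_0$. It can change by a finite amount at vanishing cost, so the restoring force behind the Bak-Timonen mechanism is absent.

## VII. Discussion

The table compares the sawtooth ansatz with the two exact solutions in the many-stripe limit.

| | Sawtooth [8] | Rigid cylinder | Rippled, $\kappa'=\gamma=0$ |
|---|---|---|---|
| Threshold $\epsilon_W/\Sigma$ | $\frac{\sqrt3}2\mu^2$ | $2(\sqrt{1+\mu^2}-1)$ | $\sin^3a/\cos a$ |
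| Threshold, small $\mu$ | $\frac{\sqrt3}2\mu^2$ | $\mu^2$ | $(4\mu/3)^{3/2}$ |
| Tilt jump, small $\mu$ | $\sqrt3\,\mu$ | $2\mu$ | $4\sqrt{\mu/3}$ |
| Stripe width at onset | $2\sqrt3\,\xi$ | diverges | diverges |

On a rigid cylinder, our calculation confirms the stripe direction found by SMS and shows that, within the stated range, no two-dimensional wall pattern improves on the stripe free energy. For a free tubule, the ripples control the transition. At $\mu=0.1$, they raise the threshold to about 5.5 times the SMS value.

Ripples induced by tilt gradients are familiar from flat bilayers [15], and Tu and Seifert showed that they lower the energy of a modulated tubule [10]. The new points are the exact cancellation of the harmonic pinning, the resulting phase boundary, and the matching lower bound.

The theory suggests two experimental tests. First, the stripe spacing should grow as the uniform state is approached, until it becomes comparable to the circumference. Second, tilt imaging of a nearly isotropic tubule close to the transition should show two tilt directions within each stripe. We do not claim to explain the observed ripple angles near $5^\circ$ and $28^\circ$ [2], which differ from the isotropic value of $45^\circ$.

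Several limits of the results should be kept in mind.

- Result 1 and Sec. V require $\mu\le2/3$, line energies that are not too small, and a membrane held on a cylinder.
- Result 3 requires $\kappa'=\gamma=0$, helical symmetry, and the many-stripe limit. When only a few stripes fit around the tubule, the logarithmic divergence is cut off, and integer values of $n$ can restore discrete jumps.
- Flexible states without helical symmetry are not excluded. For $\kappa'=\gamma=0$, Sec. III shows that the unrestricted threshold lies between $\epsilon_{\rm flex}$ and $2\lambda_{\rm LS}$.
- Like SMS, we use a constant wall energy and neglect thermal fluctuations. We have also excluded creases.
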